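\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\topic}[1]{\bigskip\centerline{\it #1}\medskip}
\begin{document}

\begin{center}
{\Large\bf Mapping Spacetime with Inspiral Waves}\\[2mm]
{\large\bf Ryan's Theorem Without Reflection Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ryan showed that the energy spectrum of a nearly circular test-body inspiral,
or either of its two precession frequencies, determines all the multipole
moments of a stationary, axisymmetric, reflection-symmetric central body. Here
the assumption of reflection symmetry is removed. Any two of the three
observables are shown to determine every mass and current moment, up to an
unavoidable mirror image. One is not always enough: there is an
infinite-dimensional family of exact vacuum exteriors with precisely the
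Schwarzschild energy spectrum. The spectrum alone does suffice when the current
quadrupole is nonzero, and each observable alone singles out a spinning Kerr
geometry of given mass.
\end{abstract}

\section{Introduction}\label{intro}

A small object spiraling around a massive, axisymmetric body behaves quite
differently according as the body's northern and southern halves are, or are
not, mirror images:
\begin{itemize}
\item Around a symmetric body, the distant circular orbits lie in a plane.
Around an asymmetric one they lie on a curved surface, whose shape is among the
unknowns.
\item A symmetric body has only the {\it even-parity} multipole moments
$M,S_1,M_2,S_3,\dots$, and each first affects the orbit's energy and
frequencies linearly, at its own post-Newtonian order. An asymmetric body also
has {\it odd-parity} moments $S_2,M_3,S_4,\dots$. These enter only through
products, which can imitate even-parity moments.
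\item In the symmetric case, radial and vertical oscillations about a circular
orbit are independent. In the asymmetric case they are coupled.
\end{itemize}

These differences bear on one of the chief payoffs that Thorne \cite{thorne}
anticipated from gravitational-wave astronomy: reading the central body's
spacetime geometry from the inspiral waves, and so deciding whether it is that
of a black hole. That program rests on a theorem of Ryan \cite{ryan}, which
concerns three functions of the orbital angular velocity $\Omega$. They are the
{\it spectrum} $\Delta E$ (the orbital energy released per logarithmic
frequency interval) and the precession frequencies $\Omega_\rho$ and $\Omega_z$
of the periastron and the orbital plane. For a reflection-symmetric body, each
of these encodes all the moments.

Ryan's analysis has since been extended to charged bodies \cite{sotiriou},
tidal coupling \cite{li}, eccentric orbits \cite{brown} and scalar-tensor
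gravity \cite{pappas}, always with reflection symmetry. For asymmetric bodies
there are studies of the existence of equatorial orbits \cite{datta}, of NUT
charge \cite{mukherjee}, and of LISA's sensitivity to particular deformations
\cite{muguruza,wu}. The closest work is that of Fransen and Mayerson
\cite{fransen}. They carried Ryan's expansion over to asymmetric bodies and
found the leading effects of the odd-parity moments: a linear displacement of
the orbit and a quadratic change in its energy. These studies go from the
moments to the observables. To my knowledge it has not been shown that one can
go back.

In this paper I prove three theorems on that inverse problem. An {\it exterior}
will mean a stationary, axisymmetric, asymptotically flat vacuum geometry of
positive mass, defined at large radii, with no further symmetry assumed (Sec.\
\ref{exteriors}). An exterior and its mirror image have identical observables.
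\begin{itemize}
\item {\bf Theorem 1.} {\sl If two exteriors agree in any two of $\Delta E$,
$\Omega_\rho$ and $\Omega_z$, then they are identical or are mirror images. Any
two observables thus determine all $M_l$ and $S_l$, up to one common sign for
the odd-parity moments.}
\item {\bf Theorem 2.} {\sl Among all exteriors, the spectrum $\Delta E$ alone
\begin{itemize}
\item[(a)] determines, up to mirror image, each exterior with $S_2\ne0$;
\item[(b)] determines each reflection-symmetric exterior that is not static;
\item[(c)] determines no static exterior. Given one, and any function $\zeta$
analytic in $\rho^{-2}$ and vanishing at $\rho=\infty$, there is a static
exterior with the same spectrum whose circular orbits lie on $z=\zeta(\rho)$.
\end{itemize}}
\item {\bf Theorem 3.} {\sl If an exterior has the same mass as a Kerr exterior
with $S_1\neq0$, and agrees with it in any one of the three observables, then
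it is that Kerr exterior. For $\Omega_\rho$ and $\Omega_z$ this also holds when
$S_1=0$.}
\end{itemize}

I follow Ryan in expanding the observables in powers of the orbital velocity.
The new step is to compare two exteriors through the sums and differences of
their odd-parity moments. This reduces the problem, at all orders, to a few
families of coefficients, which can be found in closed form. Sections
\ref{orbits} and \ref{imprints} derive those coefficients, and Secs.\ \ref{two}
and \ref{one} prove the theorems. Newton's constant and the speed of light are
set to one.

\section{The Central Body and Its Circular Orbits}\label{orbits}

\subsection{Exteriors and Their Multipole Moments}\label{exteriors}

In Weyl--Papapetrou coordinates the metric is
\begin{equation}
ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)
+\rho^2d\phi^2\right].
\end{equation}
The vacuum equations reduce to Ernst's equation \cite{ernst},
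$f\nabla^2{\cal E}=(\nabla{\cal E})^2$, for ${\cal E}=f+i\chi$ on flat
3-space, together with the quadratures
\begin{equation}
\omega_\rho=-\rho f^{-2}\chi_z,\qquad \omega_z=\rho f^{-2}\chi_\rho,
\label{omega}
\end{equation}
$\gamma_\rho=\rho(|{\cal E}_\rho|^2-|{\cal E}_z|^2)/4f^2$ and
$\gamma_z=\rho\,{\rm Re}({\cal E}_\rho\bar{\cal E}_z)/2f^2$. Coordinate
subscripts on fields denote derivatives, and $\omega$ and $\gamma$ vanish at
infinity. Write ${\cal E}=e^{-2\Phi}$ and $\Phi=U+iV$. Then
\begin{equation}
f=e^{-2U}\cos2V,\qquad \chi=-e^{-2U}\sin2V,\qquad
\nabla^2\Phi=2i\tan(2V)\,(\nabla\Phi)^2. \label{ernst}
\end{equation}
Let $r^2=\rho^2+z^2$, $\tilde{\bf x}={\bf x}/r^2$, $\tilde r=1/r$ and
$\tilde\Phi=\tilde U+i\tilde V=r\Phi$. The field equation becomes
\begin{equation}
\tilde\nabla^2\tilde\Phi=2i\,\frac{\tan(2\tilde r\tilde V)}{\tilde r}
\left[\tilde\Phi^2+2\tilde\Phi\,\tilde{\bf x}\cdot\tilde\nabla\tilde\Phi
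+\tilde r^2(\tilde\nabla\tilde\Phi)^2\right], \label{kelvin}
\end{equation}
a system that is analytic at $\tilde{\bf x}=0$.

By an exterior I mean the geometry given by an axisymmetric solution of
(\ref{kelvin}) that is analytic near $\tilde{\bf x}=0$, with
$\tilde\Phi(0)=M>0$. This is the setting of Refs.\ \cite{ryan,fhp}, which use
the potential $\xi=\tanh\Phi$. The exterior is {\it static} if $V\equiv0$. Its
{\it mirror image} has potential $\bar\Phi(\rho,-z)$.

On the upper axis, $\Phi=\sum_{l\ge0}c_lz^{-l-1}$. These coefficients determine
the exterior. Indeed, Eq.\ (\ref{kelvin}) gives the Laplacian of the
degree-$l$ part of $\tilde\Phi$ in terms of the lower parts, and the one free
axisymmetric harmonic of degree $l$ is fixed by $c_l$. By induction, each part
is a universal polynomial in the real and imaginary parts of the $c$'s.

The Geroch--Hansen moment $M_l+iS_l$ \cite{hansen} equals the $l$th axis
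coefficient of $\xi$, plus a polynomial in lower coefficients and their
conjugates that vanishes for $l\le3$ \cite{fhp}. Knowing the $c_l$ is therefore
the same as knowing the moments. Choose the origin of $z$ so that
${\rm Re}\,c_1=0$, and units so that $M=1$. Define
\begin{equation}
q_{2l}=\pi_l\,{\rm Re}\,c_l,\qquad q_{2l+1}=\pi_l\,{\rm Im}\,c_l,\qquad
\pi_l=\begin{cases}P_l(0),& l\ \text{even},\\ P_l'(0),& l\ \text{odd},
\end{cases}
\end{equation}
where $P_l$ is the Legendre polynomial. No $\pi_l$ vanishes. The unknowns are
the $q_a$ with $a\ge3$; for example $q_3=S_1$, $q_5=-S_2/2$ and $q_6=-3M_3/2$.
They fall into four classes:
\begin{center}
\begin{tabular}{cllc}
$a$ mod 4 & type & moments & least $a$\\ \hline
3 & even-parity current & $S_1,S_3,\dots$ & 3\\
0 & even-parity mass & $M_2,M_4,\dots$ & 4\\
1 & odd-parity current & $S_2,S_4,\dots$ & 5\\
2 & odd-parity mass & $M_3,M_5,\dots$ & 6
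\end{tabular}
\end{center}
Taking the mirror image reverses the odd-parity $q_a$ and preserves the others.

\subsection{The Three Observables}\label{observables}

The circular geodesics with angular velocity $\Omega>0$ are the critical
points, in $\rho$ and $z$, of
\begin{equation}
F(\rho,z,\Omega)=f(1-\omega\Omega)^2-\rho^2\Omega^2/f. \label{F}
\end{equation}
I consider the family that extends to infinity as $\Omega\to0$. Put
$\alpha=\sqrt F$. The specific angular momentum and energy are
$L=-\alpha_\Omega$ and $E=\alpha+\Omega L$. Because $\alpha$ is stationary in
$\rho$ and $z$, we have $L=-d\alpha/d\Omega$ along the family. The spectrum of
an object of mass $\mu$ is then
\begin{equation}
\Delta E\equiv-\mu\,\Omega\frac{dE}{d\Omega}
=\mu\,\Omega^2\frac{d^2\alpha}{d\Omega^2}. \label{DE}
\end{equation}

For small oscillations, the Lagrangian in coordinate time is
$-\alpha(\rho,z,\dot\phi)+e^{2\gamma}(\dot\rho^2+\dot z^2)/2f\alpha$.
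Eliminating $\dot\phi$ at fixed $L$ leaves a potential with Hessian
$\alpha_{ij}-\alpha_{i\Omega}\alpha_{j\Omega}/\alpha_{\Omega\Omega}$, where
$i,j\in\{\rho,z\}$. Equation (\ref{F}) gives
$\alpha\alpha_{\Omega\Omega}=-\rho^2/F$. The squared oscillation frequencies
are therefore the eigenvalues of the matrix
\begin{equation}
\Omega^2H_{ij}=fe^{-2\gamma}\left[\tfrac12F_{ij}
+FF_{i\Omega}F_{j\Omega}/4\rho^2\right]. \label{Hphys}
\end{equation}
If $\lambda_\rho<\lambda_z$ are the eigenvalues of $H$, the precession
frequencies are
\begin{equation}
\Omega_\rho=\Omega(1-\sqrt{\lambda_\rho}),\qquad
\Omega_z=\Omega(1-\sqrt{\lambda_z}).
\end{equation}

The trace of $H$ has a simple form. (For the static, symmetric case see Ref.\
\cite{vieira}.) The real part of Ernst's equation is
$f\nabla^2f=|\nabla f|^2-f^4|\nabla\omega|^2/\rho^2$. It holds equally in
coordinates rotating with angular velocity $\Omega$, where $f$ becomes $F$ and
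$\omega$ becomes $-F_\Omega/2F$. At a critical point of $F$ it says that
$F_{\rho\rho}+F_{zz}=-F|\nabla F_\Omega|^2/4\rho^2$. Hence
\begin{equation}
\Omega^2\,{\rm tr}\,H=fe^{-2\gamma}F\,|\nabla F_\Omega|^2/8\rho^2.
\label{Tphys}
\end{equation}

\subsection{Expansion in the Orbital Velocity}\label{expansion}

Let $v=\Omega^{1/3}$, and introduce the scaled quantities
\begin{equation}
\begin{gathered}
\ep=v^2,\qquad x_a=q_av^a,\qquad (R,Z,\hat r)=\ep\,(\rho,z,r),\\
u=U/\ep,\qquad s=V/v,\qquad A=-v\omega,\qquad
G(R,Z,w)=\frac{1-F(\rho,z,w\Omega)}{2\ep}.
\end{gathered}
\end{equation}
The variable $w$ is set to 1 after differentiating. As a function of $(R,Z)$,
$\Phi$ solves (\ref{ernst}) with mass $\ep$ and higher axis coefficients
$(\ep x_{2l}+ivx_{2l+1})/\pi_l$. Complex conjugation preserves (\ref{ernst}),
so $U$ is even and $V$ is odd in the current variables $x_{2l+1}$. It follows
that $u$, $s$, $A$, $f$, $\gamma$ and $G$ are universal power series in $\ep$
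and the $x_a$, which may be treated as independent variables.

We shall need these series only {\it modulo $\ep^2$, and modulo $\ep$ times any
product of two current variables}. The field equations
\[
\nabla^2u=-4v\tan(2vs)\,\nabla u\cdot\nabla s,\qquad
\nabla^2s=2v\tan(2vs)\left(\ep|\nabla u|^2-|\nabla s|^2\right)
\]
have vanishing right sides to this accuracy, and $\gamma$ vanishes too. Thus
\begin{equation}
u=\frac1{\hat r}+\sum_{l\ge2}x_{2l}\psi_l,\qquad
s=\sum_{l\ge1}x_{2l+1}\psi_l,\qquad
\psi_l=\frac{P_l(Z/\hat r)}{\pi_l\,\hat r^{\,l+1}}.
\end{equation}
Near the equator,
\[
\psi_l=\begin{cases}R^{-l-1}-\frac12(l+1)^2Z^2R^{-l-3}+O(Z^4),& l\
\text{even},\\ ZR^{-l-2}+O(Z^3),& l\ \text{odd}.\end{cases}
\]
To the same accuracy $f=1-2\ep u$, and Eqs.\ (\ref{F}) and (\ref{omega}) become
\begin{gather}
G=\tfrac12w^2R^2+u+s^2-wA+\ep\left(w^2R^2u-u^2+2wuA\right), \label{G}\\
A_R=-2R\left[s_Z+2\ep(us_Z-su_Z)\right],\quad
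A_Z=2R\left[s_R+2\ep(us_R-su_R)\right]. \label{A}
\end{gather}
Equations (\ref{Hphys}) and (\ref{Tphys}) become
\begin{equation}
H_{ij}=f\left(-G_{ij}+\frac{FG_{iw}G_{jw}}{R^2}\right),\qquad
T\equiv{\rm tr}\,H=\frac{fF\,(G_{Rw}^2+G_{Zw}^2)}{2R^2}. \label{H}
\end{equation}
In particular,
\begin{equation}
T=2\left[(1+s_Z)^2+s_R^2\right]\qquad\text{at }\ep=0. \label{T0}
\end{equation}

At $\ep=x_a=0$, $G$ has a nondegenerate critical point at $(R,Z)=(1,0)$. By the
implicit function theorem, the orbit, the critical value $W$ of $G$, and the
matrix $H$ on the orbit are universal power series in $\ep$ and the $x_a$. For
a given exterior they are analytic in $v$ near $v=0$. Agreement of observables
on any interval of small frequencies is thus equivalent to agreement of their
series.

Write $D=H_{ZZ}-H_{RR}$ and $h=H_{RZ}$. Under reversal of all the odd-parity
variables, $W$, $T$, $H_{ZZ}$ and $D$ are even, while $h$ is odd. For any of
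these series I write
\begin{equation}
Y=Y^{(0)}(\ep)+\sum_aY^{(a)}(\ep)\,x_a+\sum_{a,b}Y^{(a,b)}(\ep)\,x_ax_b+\cdots,
\qquad Y^{(a,b)}=Y^{(b,a)}.
\end{equation}

\section{The Moments and the Imprints They Leave}\label{imprints}

Throughout this section terms of order $\ep^2$ are dropped. When a single
variable $x_a$ is switched on, I call it $x$.

\topic{The Monopole}

With all $x_a=0$, Eq.\ (\ref{G}) puts the orbit at $R=R_0\equiv1-\ep$, $Z=0$.
There $W=3/2$, $f=1-2\ep$, $F=1-3\ep$, and
\begin{equation}
G_{ZZ}=-(1+2\ep),\quad G_{ZZR}=3+5\ep,\quad G_{ZZw}=-2\ep,\quad G_{Rw}=2.
\label{background}
\end{equation}
Hence $H_{ZZ}=1$ and $T=2-6\ep$. Every exterior therefore has
\begin{equation}
D=6v^2+O(v^3),\qquad
\alpha=\sqrt{1-2v^2W}=1-\tfrac32v^2-\tfrac98v^4+O(v^5). \label{universal}
\end{equation}

Restoring $v=(M\Omega)^{1/3}$, we find $\Omega_\rho/\Omega=3v^2+\cdots$ and
$\Delta E=\mu(v^2/3-v^4/2+\cdots)$. So $\Omega_\rho$ fixes $M$, and $\Delta E$
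fixes both $M$ and $\mu$. This justifies setting $M=1$ for both exteriors in
each theorem. Also, the terms $1$ and $\Omega=v^3$, which (\ref{DE})
annihilates, have known coefficients in $\alpha$. {\it Knowing the spectrum is
therefore equivalent to knowing $W$.}

\topic{Even-Parity Mass Moments}

Let $a=2l$ with $l$ even. The first-order change of a critical value is the
change of the function at the old critical point. Here that is
$xR_0^{-l-1}(1-\ep)$. The orbit stays in the equator, and $G_R=0$ reads
$f[1+\ep(R^2-2u)]=-R/u_R$. With this, (\ref{H}) gives
\[
H_{ZZ}=Ru_{ZZ}/u_R=1+l(l+1)xR^{-l}+O(x^2),\qquad T=2-6\ep R^2.
\]
At $\ep=0$ the radius is $R=1+(l+1)x/3+O(x^2)$. Therefore
\begin{equation}
W^{(2l)}=1+l\ep,\qquad H_{ZZ}^{(2l)}=l(l+1)(1+l\ep),\qquad
T^{(2l)}=-4(l+1)\ep. \label{evenmass}
\end{equation}

\topic{Even-Parity Current Moments}

Let $a=2l+1$ with $l$ odd. Integrating (\ref{A}) along the equator gives
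$A=2x[R^{-l}/l+2\ep R^{-l-1}/(l+1)]$, and $G$ changes by $-A(1-2\ep u)$. At
$\ep=0$, to first order in $x$, we have $R=1-2x/3$ and
$H_{ZZ}=R^{-3}+A_{ZZ}$, with $A_{ZZ}=-2(l+2)x$. Using also (\ref{T0}),
\begin{equation}
\begin{gathered}
W^{(2l+1)}=-\frac2l\left[1+\Big(l-\frac2{l+1}\Big)\ep\right],\\
H_{ZZ}^{(2l+1)}(0)=-2(l+1),\qquad T^{(2l+1)}(0)=4.
\end{gathered}\label{evencurrent}
\end{equation}
Since $H_{RR}=T-H_{ZZ}$, Eqs.\ (\ref{evenmass}) and (\ref{evencurrent}) show
that
\begin{equation}
W^{(a)}(0),\ H_{ZZ}^{(a)}(0),\ H_{RR}^{(a)}(0)\ne0\quad
\text{for every even-parity }a. \label{ryanfact}
\end{equation}
This is the fact behind Ryan's theorem.

\topic{Odd-Parity Moments: Displacement and Mode Coupling}

From now on $j\ge3$ is odd, $k\ge2$ is even, and $\kappa=k+1$. An odd-parity
moment exerts a vertical force $g(R)=G_Z(R,0)$. From (\ref{G}) and (\ref{A}),
\begin{equation}
g=\begin{cases}xR^{-j-2}\left[1+\ep(R^2-2/R)\right],& a=2j,\\
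wx\left(2\kappa R^{-\kappa}-4\ep R^{-\kappa-1}\right),& a=2k+1.\end{cases}
\label{force}
\end{equation}
At $R_0$ these are $x[1+(j+1)\ep]$ and $2\kappa x[1+(\kappa-2/\kappa)\ep]$. To
first order in $x$ the radius is unchanged and the orbit moves to
$Z=(1-2\ep)g$. By (\ref{background}), $G_{RZ}=g_R+(3-\ep)g$ and
$G_{Zw}=g_w-2\ep g$ there.

For a mass moment at $\ep=0$, Eq.\ (\ref{H}) then gives $h=-g_R-3g$. For a
current moment it gives
\[
h=-(1-2\ep)\left[g_R+(1+5\ep)g\right]
=(1-2\ep)\left[2k\kappa+(2\kappa^3-14\kappa)\ep\right]x.
\]
Thus
\begin{equation}
h^{(2j)}(0)=j-1,\qquad
h^{(2k+1)}=2k\kappa\left[1+\Big(k-\frac6k\Big)\ep\right]. \label{h}
\end{equation}
So $h^{(a)}(0)\ne0$ for every odd-parity $a$: each such moment couples the two
modes.

\topic{Products of Odd-Parity Moments}

At second order in odd-parity variables, $W$ receives $\frac12(1-2\ep)g^2$ from
the displacement, where $g$ is the sum of the forces (\ref{force}). It also
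receives the second-order part of $G(R_0,0)$.

For {\it two current moments} at $\ep=0$, that second-order part is $s^2$. On
the displaced orbit, $Z=\sum2\kappa x_{2k+1}$, $s_R=-\sum\kappa x_{2k+1}$ and
$s_Z=-Z\sum\kappa^2x_{2k+1}$. With (\ref{T0}), we find for $a=2k+1$ and
$b=2k'+1$
\begin{equation}
W^{(a,b)}(0)=2\kappa\kappa'+1,\qquad
T^{(a,b)}(0)=-2\kappa\kappa'(2k+2k'+3). \label{SS}
\end{equation}

We also need $H_{ZZ}$ to second order in a {\it single current moment}, at
$\ep=0$. Here $Z=2\kappa x$. With $R=1+\delta R$, the condition $G_R=0$ reads
$3\,\delta R+\frac32Z^2+2ss_R+2s_Z=0$, so
$3\,\delta R=(4\kappa^3-6\kappa^2+2\kappa)x^2$. Next,
\[
H_{ZZ}=1-3\,\delta R-\tfrac92Z^2-2ss_{ZZ}+A_{ZZ}+A_Z^2 .
\]
The last three terms are $2\kappa^2x^2$, $4\kappa^3(\kappa+2)x^2$ and
$4\kappa^2x^2$. Adding up,
\begin{equation}
H_{ZZ}^{(a,a)}(0)=2k\kappa\,(2\kappa^2+4\kappa+1),\qquad a=2k+1. \label{HSS}
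\end{equation}

For {\it one mass and one current moment}, the second-order part of $G(R,0)$ is
$-A$, with $A_R=4\ep Rsu_Z=4\ep\,x_{2j}x_{2k+1}R^{-j-k-2}$. It contributes
$4\ep\,x_{2j}x_{2k+1}/(l+1)$, where $l=j+k$. Adding the cross term of
$\frac12(1-2\ep)g^2$ gives
\begin{equation}
W^{(2j,2k+1)}=\kappa\left[1+\Big(l-\frac{2l}{\kappa(l+1)}\Big)\ep\right],
\qquad l=j+k. \label{MS}
\end{equation}

\topic{Comparison with Known Expansions}

Ryan's series \cite{ryan,li} begin
\begin{equation}
\begin{aligned}
\Omega_\rho/\Omega&=3v^2-4S_1v^3+\left(\tfrac92-\tfrac32M_2\right)v^4+O(v^5),\\
\Omega_z/\Omega&=2S_1v^3+\tfrac32M_2v^4+O(v^5).
\end{aligned}\label{ryanseries}
\end{equation}
Their $S_1$ and $M_2$ terms agree with (\ref{evenmass}) and
(\ref{evencurrent}). The formulas above also give the following odd-parity
terms, which agree with Eqs.\ (3)--(5) of Ref.\ \cite{fransen}:
\begin{itemize}
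\item $-3S_2v^5-\frac32M_3v^6-4S_2v^7-\frac92M_3v^8$ in $z/r$;
\item $\frac{19}2S_2^2v^8$ in $r$;
\item $-57S_2^2v^{12}-65M_3S_2v^{13}$ in $\Delta E/\mu$.
\end{itemize}

\section{Mapping the Geometry with Two Observables}\label{two}

\subsection{How Two Exteriors Differ}\label{compare}

Take two exteriors with data $q_a$ and $q_a'$, and write $[Y]=Y-Y'$ for the
difference of a quantity between them at equal $v$. Put
\[
d_a=q_a-q_a'\ \ \text{(even parity)},\qquad
\sigma_a=\frac{q_a+q_a'}2,\ \ \delta_a=\frac{q_a-q_a'}2\ \
\text{(odd parity)}.
\]
Let $N$, $p$ and $m$ be the least indices at which $d$, $\sigma$ and $\delta$
are nonzero, each being $\infty$ if there is none. Let $n=p+m$. The exteriors
are identical or mirror images exactly when $N=n=\infty$.

For any even series $Y$,
\begin{equation}
[Y]=\sum_aY^{(a)}(v^2)\,d_av^a
+4\sum_{a,b}Y^{(a,b)}(v^2)\,\sigma_a\delta_bv^{a+b}
+O\big(v^{\min(N,n)+3}\big). \label{diff}
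\end{equation}
To see this, first change the odd-parity data from $\sigma+\delta$ to
$\sigma-\delta$. The change in $Y$ is odd in $\delta$. Because $Y$ is even, it
is also odd in $\sigma$. So each of its monomials contains both a $\sigma$ and
a $\delta$. Next change the even-parity data; each resulting monomial contains
a $d$. Any monomial not displayed in (\ref{diff}) has at least one more moment
as a factor, and this costs at least $v^3$.

The eigenvalues need separate care, because they coincide in the Newtonian
limit. Write
\begin{equation}
\lambda_z=H_{ZZ}+\Lambda,\qquad \lambda_\rho=H_{RR}-\Lambda,\qquad
\Lambda(D+\Lambda)=h^2, \label{Lambda}
\end{equation}
with $\Lambda\ge0$. Since $h=O(v^5)$ and $D=6v^2+O(v^3)$, we have
$\Lambda=O(v^8)$. The argument for (\ref{diff}) applies to $h^2$, in which
every monomial has at least two odd-parity factors. It gives
\[
[h^2]=4h^{(p)}(0)h^{(m)}(0)\,\sigma_p\delta_mv^n+O(v^{n+1})+O(v^{N+10}).
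\]
From (\ref{Lambda}), $(D+\Lambda+\Lambda')[\Lambda]=[h^2]-\Lambda'[D]$.
Therefore
\begin{equation}
[\Lambda]=Kv^{n-2}+O(v^{n-1})+O(v^{N+6}),\qquad
K=\tfrac23h^{(p)}(0)h^{(m)}(0)\,\sigma_p\delta_m. \label{K}
\end{equation}
Terms with infinite exponent are absent. By (\ref{h}), $K\ne0$ whenever $n$ is
finite. The small relativistic splitting $D$ thus acts as an amplifier: it lets
an odd-parity difference reach the precession frequencies two powers of $v$
before it reaches $W$.

If $n=\infty$ and $N<\infty$, then (\ref{ryanfact}), (\ref{diff}) and (\ref{K})
show that $[W]$, $[\lambda_\rho]$ and $[\lambda_z]$ are all nonzero at order
$v^N$. (For two symmetric exteriors this is Ryan's theorem.) So {\it to show
that two exteriors sharing an observable are identical or mirror images, it is
enough to rule out finite $n$.} For finite $n$, the same equations have two
consequences:
\begin{itemize}
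\item[(i)] If $[W]=0$, then $N\ge n$. Otherwise nothing could cancel the term
in $d_Nv^N$.
\item[(ii)] If $[\lambda_z]=0$ or $[\lambda_\rho]=0$, then $N=n-2$, and the
term in $d_Nv^N$ cancels the term in $Kv^{n-2}$. Otherwise the earlier of the
two would survive.
\end{itemize}

\subsection{The Spectrum and One Precession Frequency}

If the exteriors share the spectrum and one precession frequency, (i) and (ii)
contradict each other. Hence $n=\infty$, and Theorem 1 holds for these two
pairs.

\subsection{The Two Precession Frequencies}

Now suppose $[\lambda_\rho]=[\lambda_z]=0$ with $n$ finite. Then $N=n-2$ and
$[T]=0$. At order $v^N$ the latter requires $T^{(N)}(0)=0$. By (\ref{evenmass})
and (\ref{evencurrent}), this means $N=2l$ with $l$ even, so $n\equiv2$ (mod
4). Each of $p$ and $m$ is 1 or 2 (mod 4), so both must be 1. Thus $p=2k+1$,
$m=2k'+1$ and $l=k+k'$.

There are no even-parity moments with index $N+1$ or $N+2$. The coefficient of
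$v^N$ in $[\lambda_z]$ and that of $v^{N+2}$ in $[T]$ therefore give, by
(\ref{evenmass}), (\ref{h}) and (\ref{SS}),
\begin{align*}
l(l+1)\,d_N+\tfrac83kk'\kappa\kappa'\,\sigma_p\delta_m&=0,\\
-4(l+1)\,d_N-8(2l+3)\kappa\kappa'\,\sigma_p\delta_m&=0.
\end{align*}
Since $\sigma_p\delta_m\neq0$, these require $4kk'=3l(2l+3)$. But
$4kk'\le(k+k')^2=l^2$. This contradiction completes the proof of Theorem 1.

\section{Single Observables and the Information They Carry}\label{one}

\subsection{Bodies with a Current Quadrupole}

Ryan's algorithm reads the moments from the orders 0 and 3 (mod 4) of $W$. The
orders 1 and 2 (mod 4) are left over, and they can be used to find the
odd-parity moments.

To prove Theorem 2(a), suppose that $q_5\ne0$, $[W]=0$, and $n$ is finite. Then
$p=5$ or $m=5$. Replacing the second exterior by its mirror image interchanges
$\sigma$ and $\delta$, so we may take $p=2k+1$ with $k=2$. By (i), $N\ge n$.

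If $m$ is a current index, then $n\equiv2$ (mod 4) and there is no $d_n$. The
coefficient of $v^n$ in $[W]$ is $4W^{(p,m)}(0)\sigma_p\delta_m$. By (\ref{SS})
this is nonzero, a contradiction.

If $m=2j$ is a mass index, then $n=2l+1$ with $l=j+k$ odd, and a change in
$S_l$ can cancel the term of order $v^n$. The cancellation fails at order
$v^{n+2}$, for the following reason. There is no $d_{n+2}$, and there are no
odd-parity indices $a\ge p$, $b\ge m$ with $a+b=n+2$. Orders $v^n$ and
$v^{n+2}$ of (\ref{diff}) thus say together that
\[
W^{(n)}(\ep)\,d_n+4W^{(p,m)}(\ep)\,\sigma_p\delta_m=O(\ep^2).
\]
This requires the square brackets in (\ref{MS}) and (\ref{evencurrent}) to be
equal. Their coefficients of $\ep$ differ by
\begin{equation}
\frac2{l+1}-\frac{2l}{\kappa(l+1)}=-\frac{2(j-1)}{\kappa(l+1)}\ne0.
\end{equation}
So $n=\infty$, and Theorem 2(a) follows.

\subsection{Static Bodies and Their Impostors}\label{static}

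In a static field the circular orbits sample the potential only on one surface,
and they do not reveal where that surface is. I first construct the surface for
an arbitrary exterior, static or not.

Let $y=\rho^{-2}$. Then $\tilde\rho^2=y/(1+yz^2)^2$ and
$\tilde z=yz/(1+yz^2)$. So $\rho\Phi=(1+yz^2)^{-1/2}\tilde\Phi$ is analytic in
$(y,z)$ near $(0,0)$, and
\begin{equation}
\rho\Phi=1+y\left({\rm const}+iS_1z-\tfrac12z^2\right)+O(y^2). \label{rhoPhi}
\end{equation}
Thus $\rho^3U_z=-z+O(y)$ is analytic. The equation $U_z=0$ defines a unique
{\it ridge} $z=\zeta(\rho)$, with $\zeta$ analytic in $y$ and zero at $y=0$. A
star will denote a value on the ridge, and in this and the next subsection a
prime will denote $d/d\rho$. By (\ref{rhoPhi}), $\rho U_*$ is analytic in $y$.

For a static exterior, $F=e^{-2U}-\rho^2\Omega^2e^{2U}$ is strictly decreasing
in $U$. The orbits therefore lie on the ridge, and the spectrum depends only on
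the function $U_*(\rho)$. To prove Theorem 2(c) we must keep $U_*$ fixed while
moving the ridge to a prescribed $\zeta$.

Let ${\bf t}=\rho^{-1}(\cos\phi,\sin\phi)$, so that $|{\bf t}|^2=y$. The
prescribed surface is
\[
\tilde{\bf x}=({\bf t},\,y\zeta)/(1+y\zeta^2).
\]
This is an analytic surface through $\tilde{\bf x}=0$, tangent there to the
plane $\tilde z=0$. The chain rule gives
$U_z=\tilde r^3[\tilde U_{\tilde z}
-z(\tilde U+2\tilde{\bf x}\cdot\tilde\nabla\tilde U)]$. The requirements
$U=U_*$ and $U_z=0$ on the surface are therefore
\begin{equation}
\tilde U=(1+y\zeta^2)^{1/2}\rho U_*,\qquad
\left(\partial_{\tilde z}-2\zeta\,\tilde{\bf x}\cdot\tilde\nabla\right)
\tilde U=\zeta\tilde U.
\end{equation}
These are analytic Cauchy data, since the derivative in the second condition is
transverse to the surface near the origin.

By the Cauchy--Kovalevskaya theorem, $\tilde\nabla^2\tilde U=0$ has a unique
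analytic solution with these data in a neighborhood of $\tilde{\bf x}=0$.
Uniqueness makes it axisymmetric. At the origin $\tilde U=1$ and
$\tilde U_{\tilde z}=0$. It is thus a static exterior of unit mass, correctly
centered, with ridge $\zeta$ and the given spectrum. Distinct choices of
$\zeta$ give distinct exteriors, and only $\zeta$ and $-\zeta$ give mirror
images. This proves Theorem 2(c).

For example, start from Schwarzschild and take $\zeta=-3M_3/2\rho^2$. The
result is an exact vacuum exterior with any desired octupole moment $M_3$, and
with exactly the Schwarzschild spectrum for all its distant orbits.

\subsection{Rotating, Reflection-Symmetric Bodies}\label{rotating}

Any nonzero current moment spoils this imitation of a symmetric body. I shall
show that {\it an exterior that is neither static nor symmetric cannot have the
spectrum of a symmetric exterior.}

On the ridge of a given exterior, define
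\begin{equation}
B=V_z-\zeta'V_\rho,\qquad
Q=\rho V_\rho=\rho\,\frac{V_*'-\zeta'B}{1+\zeta'^2}. \label{BQ}
\end{equation}
By (\ref{rhoPhi}), the functions $\rho^3B$, $\rho V_*$ and $\rho Q$ are
analytic in $y$, and the last two vanish at $y=0$. Solve (\ref{kelvin}) with
the Cauchy data
\[
\tilde U=\rho U_*,\qquad \tilde U_{\tilde z}=0,\qquad \tilde V=0,\qquad
\tilde V_{\tilde z}=\rho^3B\qquad\text{on }\tilde z=0.
\]
The Cauchy--Kovalevskaya theorem gives a unique analytic solution, which
inherits axial and reflection symmetry from its data. Call this exterior the
{\it companion}, and mark its equatorial values with a superscript $\circ$. Thus
$U^\circ=U_*$, $V^\circ=0$ and $V_z^\circ=B$. A static exterior has a static
companion with the same spectrum.

Suppose $V_*$ and $Q$ both vanish identically. Then $\zeta'B\equiv0$ by
(\ref{BQ}). If $\zeta\equiv0$, the exterior has the same Cauchy data as its
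companion and is symmetric. If $B\equiv0$, then $V$ has zero Cauchy data on the
ridge. By (\ref{ernst}), $\nabla^2V$ is an analytic multiple of $V$, so
$V\equiv0$ and the exterior is static.

For an exterior that is neither, we therefore have the leading behaviors
\begin{equation}
V_*^2+2Q^2=C_1\rho^{-2\nu}+\cdots,\qquad \zeta'V_*=C_2\rho^{-\beta}+\cdots,
\end{equation}
where $C_1>0$, $\nu\ge3$ is odd, and $\beta\geq6$ is even. If
$\zeta'V_*\equiv0$, the terms in $C_2$ below are absent.

Now compare the ridge with the companion's equator. Equations (\ref{omega}) and
(\ref{ernst}) give exactly
\begin{align*}
f_*-f^\circ&=e^{-2U_*}(\cos2V_*-1),\\
(\omega_*-\omega^\circ)'&=2\rho e^{2U_*}\left[B(\sec2V_*-1)
+\zeta'U_*'\sin2V_*\sec^22V_*\right].
\end{align*}
Since $U_*'=-\rho^{-2}+O(\rho^{-4})$, integration from infinity yields
\[
\omega_*-\omega^\circ=(4C_2/\beta)\rho^{-\beta}\left[1+O(1/\rho)\right]
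+O(\rho^{-2\nu-1}).
\]
For $R$ near 1 we have $\partial F/\partial f=1+O(v^2)$ and
$\partial F/\partial\omega=-2v^3[1+O(v^2)]$. Hence
\[
G_*-G^\circ=v^{-2}V_*^2\left[1+O(v^2)\right]
+v(\omega_*-\omega^\circ)\left[1+O(v^2)\right].
\]

The orbit need not lie on the ridge. On the ridge, $f_z=O(\rho^{-\nu-3})$ and
$\omega_z=-2Q+O(\rho^{-\nu-1})$, so $G_Z=-2Q/v+O(v^{2\nu+1})$. Also
$G_{ZZ}=-R^{-3}+O(v^2)$. Extremizing over $Z$ therefore adds
$2R^3Q^2/v^2+O(v^{4\nu})$ to $G_*$.

It remains to extremize over $R$. All the estimates concern functions analytic
in $(R,v)$, so they can be differentiated in $R$. Up to terms of second order,
the critical value changes by the perturbation evaluated at the companion's
orbit, $R=1+O(v^2)$. The result is
\begin{equation}
W-W^\circ=C_1v^{4\nu-2}\left[1+O(v^2)\right]
+\frac{4C_2}\beta v^{2\beta+1}\left[1+O(v^2)\right]. \label{defect}
\end{equation}

The two exponents are 2 and 1 (mod 4). They are unequal, so $W-W^\circ$ is
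nonzero and begins at one of them. But by Sec.\ \ref{compare}, the functions
$W$ of two symmetric exteriors either coincide or first differ at an order 0 or
3 (mod 4). So $W$ belongs to no symmetric exterior, as claimed.

Now let $X$ be symmetric and not static, and let another exterior share its
spectrum. That exterior must be symmetric or static. If it is symmetric, it
equals $X$ by Ryan's theorem. If it were static, its companion would equal $X$
for the same reason, and $X$ would be static. This proves Theorem 2(b).

\subsection{Testing the No-Hair Theorem}

For the spectrum, Theorem 3 is a special case of Theorem 2(b). For the
precession frequencies, let the second exterior of Sec.\ \ref{compare} be Kerr.
Suppose that $[\lambda_z]=0$ or $[\lambda_\rho]=0$, with $n$ finite.

Kerr has no odd-parity moments, so $\sigma_a=\delta_a=q_a/2$, $m=p$ and
$[\Lambda]=\Lambda$. By (ii), $N=2p-2$. This is even, so it is a mass index and
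a multiple of 4. Hence $p=2k+1$, and $N=2l$ with $l=2k$. For either frequency
the cancellation at order $v^N$ reads
\begin{equation}
l(l+1)\,d_N=-K,\qquad K=\tfrac23k^2\kappa^2q_p^2. \label{kerr0}
\end{equation}

We need $\Lambda$ to two more orders. Since $[D]=O(v^8)$, Eq.\
(\ref{ryanseries}) with the Kerr value $M_2=-S_1^2$ gives
$D=6v^2(1-S_1v)^2+O(v^5)$. By (\ref{h}),
\[
h=2k\kappa q_pv^p\left[1+\tau v+(k-6/k)v^2+O(v^3)\right],
\]
where $\tau$ is proportional to the unknown mass moment $q_{p+1}$. Also
$\Lambda=(h^2/D)[1+O(v^6)]$. At order $v^{N+1}$ only $\Lambda$ contributes to
the difference of either eigenvalue, with coefficient $\pm2K(\tau+S_1)$. So
$\tau=-S_1$, and
\begin{equation}
\Lambda=Kv^N\left[1+(2k-12/k)v^2+O(v^3)\right].
\end{equation}
The spin has dropped out, and no free moment remains at order $v^{N+2}$.

By (\ref{evenmass}), (\ref{HSS}) and (\ref{kerr0}), the coefficient of
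$v^{N+2}$ in $[\lambda_z]$ is
\[
-lK+(2k-12/k)K+2k\kappa(2\kappa^2+4\kappa+1)q_p^2
=2k\kappa(2\kappa^2+1)\,q_p^2>0.
\]
By (\ref{evenmass}), (\ref{SS}) and (\ref{kerr0}), the coefficient of $v^{N+2}$
in $[T]$ is
\[
4K/l-2\kappa^2(4k+3)q_p^2=-\kappa^2\left(\tfrac{20}3k+6\right)q_p^2<0.
\]
The coefficient in $[\lambda_\rho]=[T]-[\lambda_z]$ is then negative. Neither
$[\lambda_z]$ nor $[\lambda_\rho]$ can vanish, a contradiction. Thus
$n=\infty$, and Theorem 3 is proved.

\section{Conclusion}

Reflection symmetry need not be assumed in order to map a stationary,
axisymmetric vacuum geometry from a nearly circular inspiral. Any two of Ryan's
three observables fix the geometry up to a mirror image, and so decide whether
the symmetry is present. The pair $\Omega_\rho$, $\Omega_z$ does this with no
model of radiation reaction or tidal coupling. The spectrum alone identifies a
spinning Kerr geometry, though not a Schwarzschild one.

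Like Ryan's theorem, these are statements of principle about exact test-body
data. They do not say how accurately a detector can measure the moments, and I
have not treated the waves' phase evolution, which involves the radiated flux.
Two uniqueness questions also remain open: how much one precession frequency
determines for a general non-Kerr body, and how much the spectrum determines
for a rotating, asymmetric body with $S_2=0$.

\end{document}
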